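\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hausd}{\mathcal H}
\newcommand{\FtL}{\mathcal{F}_{\tau,L}}
\newcommand{\FdL}{\mathcal{F}_{\delta,L}}
\newcommand{\FzL}{\mathcal{F}_{0,L}}
\newcommand{\Fbar}{\overline{\mathcal{F}}_{L}}
\newcommand{\bC}{\overline{C}_q}
\DeclareMathOperator{\per}{Per}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the convergence to stripes in a variational model with non-local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

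\begin{document}
\maketitle

\begin{abstract}
Goldman and Runa proved that an energy in which the $1$-perimeter competes with a repulsive power-law interaction $\Gamma$-converges, at the critical value of the surface tension, to a functional which is finite only on stripes. We give a short and self-contained proof, valid in the sharp range of exponents $p\ge d+2$. The convergence comes from the monotonicity of the whole rescaled energy. The one-dimensionality comes from a Hilbert space identity and a doubling inequality. No slicing is used. We also determine the minimizers of the limit without reflection positivity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge2$, $J,L>0$ and $p>d+1$. As a continuous counterpart of the Ising models with competing interactions of \cite{GLL11,GLS,GS}, Goldman and Runa \cite{GR} introduced the energy
\[
\frac1{L^d}\left(J\int_{\partial E\cap Q_L}|\nu^E|_1\,d\hausd^{d-1}-\int_{Q_L\times\R^d}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^p+1}\,dx\,dy\right).
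\]
Here $Q_L:=[0,L)^d$, the set $E$ is $Q_L$-periodic with outer normal $\nu^E$, and $|\nu|_1:=\sum_i|\nu_i|$. The uniform states are optimal when $J\ge J_c:=\int_{\R^d}\frac{|\zeta_1|}{1+|\zeta|^p}\,d\zeta$, and the question is which patterns appear just below this threshold. Set $\tau:=J_c-J$ and $\beta:=p-d-1$. If lengths are measured in units of $\tau^{-1/\beta}$ and energies in units of $\tau^{(p-d)/\beta}$, the functional becomes
\begin{multline}\label{eq:Ftau}
\FtL(E):=\frac1{L^d}\bigg(-\int_{\partial E\cap Q_L}|\nu^E|_1\,d\hausd^{d-1}\\
+\int_{\R^d}\frac{1}{|\zeta|^p+\tau^{p/\beta}}\bigg[\int_{\partial E\cap Q_L}\sum_{i=1}^d|\nu_i^E||\zeta_i|\,d\hausd^{d-1}-\int_{Q_L}|\chi_E(x)-\chi_E(x+\zeta)|\,dx\bigg]d\zeta\bigg),
\end{multline}
with $\FtL(E):=+\infty$ if $E$ does not have finite perimeter.

We call $E$ \emph{one-dimensional} if, up to a null set and a permutation of the coordinates, $E=\widehat E\times\R^{d-1}$ for some $L$-periodic $\widehat E\subset\R$. If in addition $n:=\sharp(\partial\widehat E\cap[0,L))$ is finite, we set
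\begin{equation}\label{eq:Fzero}
\FzL(E):=\frac1L\left(-n+\int_{\R^d}\frac1{|\zeta|^p}\left[n|\zeta_1|-\int_0^L|\chi_{\widehat E}(x)-\chi_{\widehat E}(x+\zeta_1)|\,dx\right]d\zeta\right).
\end{equation}
For all other sets, $\FzL(E):=+\infty$. Our purpose is to give a simple proof of the main theorem of \cite{GR}.

\begin{theorem}\label{thm:main}
Let $p\ge d+2$ and $L>0$. As $\tau\to0$, $\FtL$ $\Gamma$-converges to $\FzL$ in the $L^1$ topology. Furthermore, every sequence $E^\tau$ with $\tau\to0$ and $\sup_\tau\FtL(E^\tau)<+\infty$ has a subsequence converging in $L^1$ to a one-dimensional set of finite perimeter.
\end{theorem}

In \cite[Theorem 1.1]{GR} this is stated for $p>2d$ and $L>1$. That case is included, since $2d\ge d+2$. The range $p\ge d+2$ was first reached by Daneri and Runa \cite{DR}. We also give a short proof of the second result of \cite{GR}, which describes the minimizers of the limit. By \emph{periodic stripes of width $h$} we mean a one-dimensional set for which $\widehat E$ is a translate of $[0,h)+2h\Z$.

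\begin{theorem}\label{thm:1d}
Let $h^\star,L_0>0$ be the constants in \eqref{eq:constants}, which depend only on $d$ and $p$. For every $L>0$, each minimizer of $\FzL$ other than $\emptyset$ and $\R^d$ consists of periodic stripes of some width $h$, and
\[
|h-h^\star|\le 4(h^\star)^2L^{-1}.
\]
The sets $\emptyset$ and $\R^d$ are minimizers if and only if $L\le L_0$.
\end{theorem}

Minimizers of $\FtL$ have energy at most $\FtL(\emptyset)=0$, and their limits minimize the $\Gamma$-limit. The two theorems therefore give the following.

\begin{corollary}
Let $p\ge d+2$ and $L>L_0$. Any sequence of minimizers of $\FtL$ with $\tau\to0$ has a subsequence converging in $L^1$ to periodic stripes whose width satisfies $|h-h^\star|\le4(h^\star)^2L^{-1}$.
\end{corollary}

Let us describe the proof of Theorem \ref{thm:main} and compare it with the earlier ones. In \cite{GR}, the energy is bounded from below by a sum of three parts: minus the perimeter, directional terms, and a cross term. Estimates on the widths and gaps of one-dimensional slices give compactness. A study of the densities of the perimeter measure gives rigidity. A further slicing argument shows that the perimeters converge, which is needed because of the minus sign. The rigidity step was improved in \cite{DR}, by slicing and a theorem of Brezis \cite{Bre}, and independently by Goldman and Merlet \cite{GM}. The latter work treats general functions and is the closest to ours. It shows that the cross term controls mixed second differences, deduces that a mixed distributional derivative vanishes, and concludes by an argument of Bourgain--Brezis--Mironescu type. The simplest earlier proof that we know of is that of \cite{GR} with its rigidity step replaced by \cite{GM}.

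We do not split the energy, and two observations are then enough.
\begin{itemize}
\item The minus sign in \eqref{eq:Ftau} is harmless: the total coefficient of the perimeter is $J_c/\tau-1$. Hence for $\tau<J_c$ each $\FtL$ is coercive and lower semicontinuous. Since $\FtL$ increases as $\tau$ decreases, compactness and $\Gamma$-convergence to the pointwise limit follow at once.
\item Expanding a square shows that the bracket in \eqref{eq:Ftau} controls the $L^1$ norm $g(\zeta)$ of a mixed second difference of $\chi_E$. The triangle inequality gives $g(2\zeta)\le4g(\zeta)$. For $p\ge d+2$, such a function is integrable against $|\zeta|^{-p}$ only if it vanishes.
\end{itemize}
The first point relies on the classical principle for increasing sequences of functionals \cite[Chapter 5]{DM}. Monotonicity in $\tau$ is already used in \cite{GR}, but only for the non-negative parts of the energy. Applying it to $\FtL$ itself is what removes the estimates on slices. Related limits for the Euclidean perimeter are studied in \cite{MS,KS}, and in \cite{KS} the energy is also handled through the autocorrelation function of the set. In the second point, the idea of using mixed second differences to write $\chi_E$ as a sum of functions of separate variables is due to \cite{GM}. The doubling inequality replaces their distributional estimate. It is a second order version of a familiar subadditivity argument for recognizing constant functions (see \cite{Bre,DMS} for that circle of ideas). Apart from basic measure theory, the proof uses only the textbook facts of Section \ref{sec:not}.

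For Theorem \ref{thm:1d} we reduce to exponential kernels by the Laplace transform, as in \cite{GLL06,GR}. We then use one explicit test function in place of reflection positivity. Decoupling intervals by imposing boundary conditions is a classical device. Other approaches to one-dimensional periodicity which avoid reflection positivity can be found in \cite{Mu,CO,BKN}.

The restriction $p\ge d+2$ in Theorem \ref{thm:main} is necessary (see Remark \ref{rem:sharp}). We do not address the finer question of whether minimizers are exactly stripes for small $\tau>0$. For suitable kernels, this is proved in \cite{DR} for $p\ge d+2$, in \cite{Ker} for $p$ slightly below $d+2$, and in \cite{DRiso} for the Euclidean perimeter and $p\ge d+3$.

Section \ref{sec:not} fixes the notation. The two observations above are proved in Sections \ref{sec:func} and \ref{sec:rigidity}, and Section \ref{sec:gamma} deduces Theorem \ref{thm:main} from them. Section \ref{sec:1d}, which can be read independently, contains the proof of Theorem \ref{thm:1d}.

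\section{Notation}\label{sec:not}

All sets $E\subset\R^d$ are measurable and $Q_L$-periodic, and are identified up to null sets. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $L^1(Q_L)$ and $L^2(Q_L)$. On periodic functions these norms are translation invariant. The canonical basis is $(e_1,\dots,e_d)$, and
\[
D_\zeta u:=u(\cdot+\zeta)-u,\qquad K_\tau(\zeta):=\frac1{|\zeta|^p+\tau^{p/\beta}},\qquad \varphi_E(\zeta):=\|D_\zeta\chi_E\|_1=\|D_\zeta\chi_E\|_2^2 .
\]

\subsection{Sets of finite perimeter}

The following facts are standard, see \cite[Chapter 3]{AFP}. Let
\[
P_i(E):=\sup\left\{\int_{E\cap Q_L}\partial_if\ :\ f \text{ smooth and $Q_L$-periodic},\ |f|\le1\right\},\qquad \per_1(E):=\sum_{i=1}^dP_i(E).
\]
The set $E$ has finite perimeter if $\per_1(E)<+\infty$. In this case $P_i(E)=\int_{\partial E\cap Q_L}|\nu_i^E|\,d\hausd^{d-1}$, where $\partial E$ is the reduced boundary. By its definition $\per_1$ is lower semicontinuous in $L^1$. Its sublevel sets are compact, because $BV$ embeds compactly in $L^1$. If $E=\widehat E\times\R^{d-1}$, then
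\begin{equation}\label{eq:P1d}
P_1(E)=L^{d-1}\,\sharp(\partial\widehat E\cap[0,L)),\qquad P_2(E)=\dots=P_d(E)=0,
\end{equation}
where the cardinality is read as $+\infty$ unless $\widehat E\cap[0,L)$ is a finite union of intervals.

For smooth periodic $u$ one has $\|D_\zeta u\|_1\le\sum_i|\zeta_i|\,\|\partial_iu\|_1$. Applying this to mollifications of $\chi_E$, we get for every set of finite perimeter
\begin{equation}\label{eq:psi}
\psi_E(\zeta):=\sum_{i=1}^dP_i(E)|\zeta_i|-\varphi_E(\zeta)\ge0 .
\end{equation}

\section{The functional and its monotonicity}\label{sec:func}

The function $\psi_E$ is the bracket in \eqref{eq:Ftau}, so that for sets of finite perimeter
\begin{equation}\label{eq:Fpsi}
L^d\FtL(E)=-\per_1(E)+\int_{\R^d}K_\tau\psi_E .
\end{equation}
We define $\Fbar(E)$ by the same formula with the kernel $K_0(\zeta)=|\zeta|^{-p}$, and let $\Fbar(E):=+\infty$ if $\per_1(E)=+\infty$.

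\begin{lemma}\label{lem:mono}
Let $p>d+1$.
\begin{itemize}
\item[i)] For every $E$, $\FtL(E)$ increases to $\Fbar(E)$ as $\tau$ decreases to $0$.
\item[ii)] For $0<\tau<J_c$, $\FtL$ is lower semicontinuous and has compact sublevel sets in $L^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\psi_E\ge0$ and $K_\tau\uparrow K_0$, i) follows from \eqref{eq:Fpsi} by monotone convergence. For ii), the change of variables $\zeta=\tau^{1/\beta}\xi$ gives $\int_{\R^d}K_\tau(\zeta)|\zeta_i|\,d\zeta=J_c/\tau$. Hence, for every $E$,
\[
L^d\FtL(E)=\Big(\frac{J_c}{\tau}-1\Big)\per_1(E)-\int_{\R^d}K_\tau\varphi_E .
\]
The last integral is a bounded and continuous function of $E$, because $K_\tau$ is integrable, $0\le\varphi_E\le L^d$, and $|\varphi_E-\varphi_{E'}|\le2\|\chi_E-\chi_{E'}\|_1$. As $J_c/\tau>1$, $\FtL$ inherits both properties from $\per_1$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

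We now identify the pointwise limit.

\begin{proposition}\label{prop:rigidity}
Let $p\ge d+2$. Every set $E$ with $\Fbar(E)<+\infty$ is one-dimensional. Consequently, $\Fbar=\FzL$.
\end{proposition}

\begin{proof}
By \eqref{eq:P1d}, $\Fbar$ and $\FzL$ agree on one-dimensional sets, so only the first claim needs a proof. Let $u:=\chi_E$ and fix $i\in\{1,\dots,d\}$. For $\zeta\in\R^d$ write $a:=\zeta_ie_i$ and $b:=\zeta-a$, and set
\[
g(\zeta):=\|D_aD_bu\|_1 .
\]

\emph{Step 1: $g(\zeta)|\zeta|^{-p}$ is integrable.} Expanding the squares gives Euler's quadrilateral identity
\[
\|f_1-f_2+f_3-f_4\|_2^2=\sum_{k=1}^4\|f_k-f_{k+1}\|_2^2-\|f_1-f_3\|_2^2-\|f_2-f_4\|_2^2\qquad(f_5:=f_1).
\]
We apply it to $u$, $u(\cdot+a)$, $u(\cdot+a+b)$, $u(\cdot+b)$, whose alternating sum is $D_aD_bu$. This function is integer valued, so that
\begin{align*}
g(\zeta)\le\|D_aD_bu\|_2^2&=2\varphi_E(a)+2\varphi_E(b)-\varphi_E(a+b)-\varphi_E(a-b)\\
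&\le\psi_E(a+b)+\psi_E(a-b).
\end{align*}
In the last line we used $\varphi_E(a)+\varphi_E(b)\le\sum_jP_j(E)|\zeta_j|$, which follows from \eqref{eq:psi}. Since $a+b\mapsto a-b$ is a linear isometry, $\int_{\R^d} K_0\,g\le2\int_{\R^d} K_0\,\psi_E<+\infty$.

\emph{Step 2: $g=0$ almost everywhere.} The function $D_{2a}D_{2b}u$ is the sum of the translates of $D_aD_bu$ by $0$, $a$, $b$ and $a+b$. Thus $g(2\zeta)\le4g(\zeta)$, and for every $R>0$
\[
\int_{|\zeta|<2R}\frac{g(\zeta)}{|\zeta|^p}\,d\zeta=2^{d-p}\int_{|\zeta|<R}\frac{g(2\zeta)}{|\zeta|^p}\,d\zeta\le2^{d+2-p}\int_{|\zeta|<R}\frac{g(\zeta)}{|\zeta|^p}\,d\zeta .
\]
These integrals are finite and $2^{d+2-p}\le1$. So $g=0$ a.e.\ on $\{R\le|\zeta|<2R\}$, for every $R>0$.

\emph{Step 3: conclusion.} Write $x=(s,y)$, where $s=x_i$ and $y$ collects the other coordinates. Step 2 says that
\[
u(s,y)=u(s,y')+\big(u(s',y)-u(s',y')\big)\qquad\text{for a.e. }(s,y,s',y').
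\]
Fixing a suitable $(s',y')$ by Fubini's theorem, we obtain $u(s,y)=u_1(s)+u_2(y)$ a.e., where $u_1$ takes values in $\{0,1\}$. If $u_1$ is a.e.\ constant, then $u$ does not depend on $x_i$. Otherwise, for a.e.\ $y$ both $u_2(y)$ and $1+u_2(y)$ belong to $\{0,1\}$. Then $u_2=0$, and $u$ depends only on $x_i$. If the second case occurs for some $i$, we are done. If not, $u$ is constant, and $E$ is again one-dimensional.
\end{proof}

\begin{remark}\label{rem:sharp}
For $d+1<p<d+2$ corners have finite energy (compare \cite{GM,Ker}). Indeed, let $A:=[0,L/2)+L\Z$ and $E:=A\times A\times\R^{d-2}$. Then $\psi_E(\zeta)=2L^{d-2}|\zeta_1\zeta_2|$ for $|\zeta|\le L/2$, and $\psi_E$ grows at most linearly. Hence $\sup_\tau\FtL(E)=\Fbar(E)<+\infty$, and Theorem \ref{thm:main} fails in this range.
\end{remark}

\section{Gamma-convergence}\label{sec:gamma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
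By Lemma \ref{lem:mono} i) and Proposition \ref{prop:rigidity}, $\FtL$ increases pointwise to $\FzL$ as $\tau\downarrow0$. Fix $\delta\in(0,J_c)$, so that $\FdL\le\FtL$ for $\tau\le\delta$.

\emph{Lower bound.} If $E^\tau\to E$ in $L^1$, then by Lemma \ref{lem:mono} ii)
\[
\liminf_{\tau\to0}\FtL(E^\tau)\ge\liminf_{\tau\to0}\FdL(E^\tau)\ge\FdL(E).
\]
Letting $\delta\to0$ gives $\liminf_{\tau\to0}\FtL(E^\tau)\ge\FzL(E)$.

\emph{Upper bound.} The constant sequence $E^\tau:=E$ satisfies $\FtL(E^\tau)\to\FzL(E)$.

\emph{Compactness.} Suppose that $\FtL(E^\tau)\le M$. For $\tau\le\delta$, the sets $E^\tau$ lie in the compact set $\{\FdL\le M\}$, so a subsequence converges to some $E$. The lower bound gives $\FzL(E)\le M$. Hence $E$ is one-dimensional and has finite perimeter.
\end{proof}

\section{Minimizers of the limit problem}\label{sec:1d}

Let $q:=p-d+1=\beta+2$ and $C_q:=\int_{\R^{d-1}}(1+|\xi|^2)^{-p/2}\,d\xi$. With $\Gamma$ denoting Euler's function, we set
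\begin{equation}\label{eq:constants}
\bC:=\frac{4C_q}{\Gamma(q)}\int_0^{\infty}\frac{t^{\beta-1}}{1+e^t}\,dt,\qquad h^\star:=\big((\beta+1)\bC\big)^{1/\beta},\qquad L_0:=2\,\bC^{\,1/\beta}.
\end{equation}
Consider $E=\widehat E\times\R^{d-1}$, where $\widehat E$ has $n\ge2$ boundary points per period. They cut the circle $\R/L\Z$ into intervals $I_1,\dots,I_n$, with lengths $h_j$ and midpoints $m_j$. Integrating out $\zeta_2,\dots,\zeta_d$ in \eqref{eq:Fzero}, we find
\begin{equation}\label{eq:F1d}
L\FzL(E)=-n+C_q\int_\R\frac{\psi(z)}{|z|^q}\,dz,\qquad\psi(z):=n|z|-\int_0^L|D_z\chi_{\widehat E}|\ge0 .
\end{equation}
The next lemma contains both the chessboard estimate of \cite{GR} and the value of the energy of periodic stripes.

\begin{lemma}\label{lem:chess}
We have $L\FzL(E)\ge-n+\bC\sum_{j=1}^nh_j^{-\beta}$, with equality if all the $h_j$ are equal.
\end{lemma}

\begin{proof}
Fix $\alpha>0$. Let $\sigma:=2\chi_{\widehat E}-1$ and $w:=\frac\alpha2e^{-\alpha|\cdot|}*\sigma$, which is the unique $L$-periodic solution of $w-\alpha^{-2}w''=\sigma$. Since $2|D_z\chi_{\widehat E}|=1-\sigma\,\sigma(\cdot+z)$,
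\begin{equation}\label{eq:exp}
\int_\R e^{-\alpha|z|}\psi(z)\,dz=\frac{2n}{\alpha^2}-\frac1\alpha\left(L-\int_0^L\sigma w\right).
\end{equation}
We compare $w$ with the periodic function $v$ which solves the same equation in each $I_j$ and vanishes at its endpoints, namely
\[
v(x):=\sigma(x)\left(1-\frac{\cosh(\alpha(x-m_j))}{\cosh(\alpha h_j/2)}\right)\qquad\text{for }x\in I_j .
\]
Let $B(f_1,f_2):=\int_0^L(f_1f_2+\alpha^{-2}f_1'f_2')$. Integration by parts gives $B(w,w)=\int_0^L\sigma w$ and $B(w,v)=B(v,v)=\int_0^L\sigma v$. Thus $B(w-v,w-v)\ge0$ reads
\[
\int_0^L\sigma w\ge\int_0^L\sigma v=L-\frac2\alpha\sum_{j=1}^n\tanh\frac{\alpha h_j}2 .
\]
If all the $h_j$ are equal, then $v$ is $C^1$, because $\sigma$ changes sign at each endpoint. In that case $v=w$ and equality holds. Inserting the inequality in \eqref{eq:exp} yields
\[
\int_\R e^{-\alpha|z|}\psi(z)\,dz\ge\frac2{\alpha^2}\sum_{j=1}^n\Big(1-\tanh\frac{\alpha h_j}2\Big)=\frac4{\alpha^2}\sum_{j=1}^n\frac1{1+e^{\alpha h_j}} .
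\]
We multiply by $C_q\alpha^{q-1}/\Gamma(q)$ and integrate over $\alpha>0$. Since $\int_0^\infty\alpha^{q-1}e^{-\alpha|z|}\,d\alpha=\Gamma(q)|z|^{-q}$ and $\psi\ge0$, the claim follows from Tonelli's theorem and \eqref{eq:F1d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Let $e(h):=-h^{-1}+\bC h^{-\beta-1}$. Since $\sum_jh_j=L$ and $h\mapsto h^{-\beta}$ is strictly convex, Lemma \ref{lem:chess} gives $\FzL(E)\ge e(L/n)$, with equality exactly for periodic stripes of width $L/n$. Here $n=2N$ is even. A minimizer other than $\emptyset$ and $\R^d$ therefore consists of periodic stripes of width $h=L/(2N)$, where $N$ minimizes $e(L/(2N))$ among positive integers.

As a function of a real variable $N>0$, $e(L/(2N))$ is strictly convex, with its minimum at $N^\star:=L/(2h^\star)$. An optimal integer thus satisfies $|N-N^\star|<1$. In particular $N^\star<2N$, and
\[
|h-h^\star|=h^\star\frac{|N^\star-N|}{N}\le\frac{2h^\star}{N^\star}=\frac{4(h^\star)^2}{L}.
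\]
Finally, $\emptyset$ and $\R^d$ have zero energy, while $e(h)<0$ if and only if $h>L_0/2$. The largest admissible width is $L/2$, so these two sets are minimizers if and only if $L\le L_0$.
\end{proof}

\begin{remark}
The case $L\le L_0$ is not singled out in \cite[Theorem 1.2]{GR}, but it can occur with $L>1$. For $d=2$ and $p=5$ one finds $\bC=2\pi^2/27$ and $L_0\approx1.71$. The constant $\bC$ and the function $e$ are those of \cite[Lemma 6.1]{GR}, and $h^\star$ is the minimizer of $e$ in both papers. The exponent $-1/(q-2)$ in the formula for $h^\star$ in the arXiv version of that lemma should read $1/(q-2)$.
\end{remark}

\end{document}
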